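\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\sbst}{\subseteq}
\newcommand{\spst}{\supseteq}
\newcommand{\sm}{\setminus}
\newcommand{\inv}{^{-1}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\cat}{{}^\frown}
\newcommand{\Impl}{\Rightarrow}
\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\suc}{succ}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
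\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The Pytkeev property in groups]{On the Pytkeev property\\
and the metrizability of topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending the solution of Malykhin's problem, we prove it consistent that a
separable topological group with the Pytkeev property is metrizable as soon as
it has countable fan tightness or is locally precompact. No convergent
sequences are assumed to exist. The result comes from a dichotomy for all
countable groups with the Pytkeev property, which can be forced together with
any regular uncountable value of $\fp$.
\end{abstract}

\maketitle

\section{Introduction}

A space $Y$ is \emph{Fr\'echet} if every point in the closure of a set
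$A\sbst Y$ is the limit of a sequence from $A$. The following weaker property
was isolated by Pytkeev \cite{Pyt}, who proved it for all subspaces of
sequential spaces.

\begin{defn}
A family of infinite sets is a \emph{$\pi$-network at $y$} if every
neighborhood of $y$ includes one of its members. A space $Y$ has the
\emph{Pytkeev property} if, whenever $y\in\cl A\sm A$, some countable family of
infinite subsets of $A$ is a $\pi$-network at $y$.
\end{defn}

This property passes to subspaces and implies countable tightness. Among
topological groups, it has mostly been studied in the spaces $C_p(X)$ of
continuous real-valued functions with the pointwise topology. Simon and Tsaban
\cite{ST} proved that $C_p(X)$ has it for every $X\sbst\bbR$ of cardinality
less than the pseudo-intersection number $\fp$. Their paper also contains
Miller's theorem that it forces $X$ to have strong measure zero. So, in Laver's
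model, $C_p(X)$ with $X\sbst\bbR$ has the Pytkeev property only when it is
metrizable. In contrast, Bardyla, \v Supina and Zdomskyy \cite{BSZ} obtained
from $\fp=\fc$ a set of reals $X$ for which $C_p(X)$ has the Pytkeev property
and is not Fr\'echet.

For general groups, two kinds of metrization theorems are known, both with
stronger hypotheses. The first kind uses the \emph{strong} Pytkeev property of
\cite{TZ}, in which one countable family serves all sets $A$. A space has
\emph{countable fan tightness} if, whenever $y\in\bigcap_n\cl{A_n}$, there are
finite sets $F_n\sbst A_n$ with $y\in\cl{\bigcup_nF_n}$. A group with the
strong Pytkeev property is metrizable if it has countable fan tightness
\cite{Sakai08,BL}, or if it is locally precompact \cite{Ban,GK}.

The second kind uses convergent sequences. Malykhin asked in 1978 whether every
separable Fr\'echet group is metrizable. Building on \cite{BH}, Hru\v s\'ak and
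Ramos-Garc\'\i a \cite{HRG} proved that this is consistent. Hru\v s\'ak and
Shibakov \cite{HS} then proved the consistency of their Invariant Ideal Axiom,
under which every countable sequential group is metrizable or $k_\omega$. One
of the two alternatives in that axiom says that countably many small sets
capture all convergent sequences. It holds vacuously in a group without such
sequences, and groups with the Pytkeev property and countable fan tightness can
be of this type (Proposition \ref{CH}).

\medskip

We show that, consistently, the word ``strong'' can be deleted from the
theorems of the first kind for all separable groups (Corollary \ref{metr}).
Since Fr\'echet groups have countable fan tightness \cite{Ny}, this includes
the theorem of Hru\v s\'ak and Ramos-Garc\'\i a. The main result, Theorem
\ref{main}, applies to every countable group with the Pytkeev property.

The forcing iteration is of the type developed in \cite{BH,HRG,HS}. What is new
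is the way groups of large character are handled. We approximate their
neighborhoods by a single countable family of sets (Proposition \ref{approx}),
and combine this family with idempotent ultrafilters to produce the ideal with
which to force (Section \ref{ultra}).

All spaces and groups are Hausdorff. The identity of a group $G$ is $e$, and
the \emph{character} $\chi(G)$ is the least cardinality of a neighborhood base
at $e$. A group is \emph{locally precompact} if it has a neighborhood of $e$
that can be covered by finitely many left translates of any given neighborhood
of $e$. This property passes to subgroups. Ideals are proper and contain all
finite sets. Sets outside an ideal $\cI$ are \emph{positive}, and $\cI^+$ is
the family of these sets. We refer to \cite{Blass} for the cardinals $\fp$ and
$\fd$, and to \cite{Kunen} for forcing.

Two familiar facts about small character will be needed.

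\begin{lem}[folklore]\label{small}
Let $G$ be a countable topological group.
\be
\item If $\chi(G)<\fp$, then $G$ is Fr\'echet.
\item If $\chi(G)<\fd$, then $G$ has countable fan tightness.
\ee
\end{lem}
\begin{proof}
(1) If $e\in\cl A\sm A$, then the traces on $A$ of the basic neighborhoods of
$e$ have an infinite pseudo-intersection, and it converges to $e$.

(2) Write $G=\{g_i:i\in\N\}$, and let $e\in\bigcap_n\cl{A_n}$. For each basic
neighborhood $U$ of $e$, let $h_U(n)=\min\{i:g_i\in U\cap A_n\}$. As
$\chi(G)<\fd$, some function $h$ exceeds each $h_U$ somewhere. Take
$F_n=A_n\cap\{g_i:i<h(n)\}$.
\end{proof}

\section{A dichotomy for countable groups}\label{model}

\begin{defn}\label{filt}
A \emph{thin filtration} of a topological group $G$ is a sequence of sets
$S_0\sbst S_1\sbst\cdots$ with union $G$, such that:
\be
\item Each $S_k$ has empty interior;
\item Each left translate of each $S_k$ is contained in some $S_l$;
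\item Every set that has finite intersection with each $S_k$ is closed.
\ee
\end{defn}

For example, the compact sets that determine the topology of a nondiscrete
countable $k_\omega$-group form a thin filtration. Such groups exist in ZFC.
They are sequential, and thus have the Pytkeev property.

\begin{thm}\label{main}
Let $\kappa$ be a regular uncountable cardinal, and let
$\Lambda=\{\alpha<\kappa^+:\cf(\alpha)=\kappa\}$. Assume GCH and
$\diamondsuit(\Lambda)$. There is a ccc forcing extension in which
$\fp=\kappa$, $\fc=\kappa^+$, and every countable topological group $G$ with
the Pytkeev property satisfies one of the following:
\be
\item $\chi(G)<\fp$.
\item $\chi(G)=\fc$, and $G$ has a thin filtration.
\ee
\end{thm}

The hypotheses hold in the constructible universe for every regular uncountable
$\kappa$. In this section we build the model and extract two properties of it,
Propositions \ref{capture} and \ref{approx}. Sections \ref{charp} and
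\ref{ultra} deduce the theorem from these, with no further forcing.

The next notion comes from \cite{HRG,HS}.

\begin{defn}
A set \emph{hits} a family if it intersects every member of that family. An
ideal $\cI$ on a countable set is \emph{tame} if, for each $Y\in\cI^+$ and each
$f:Y\to\N$ with all fibers in $\cI$, there is a countable family $\cR$ of
infinite subsets of $\N$ such that $f\inv[H]\in\cI^+$ for all $H\sbst\N$
hitting $\cR$.
\end{defn}

Let $\cI$ be an ideal on $\N$. A condition in the Laver--Prikry poset
$\bbL(\cI)$ is a tree $T\sbst\N^{<\omega}$ with a node $s$, its \emph{stem},
such that all nodes of $T$ are comparable with $s$, and for each $t\in T$ with
$t\spst s$, the complement of
$$\suc_T(t)=\{a:t\cat a\in T\}$$
belongs to $\cI$. The order is inclusion. For such $t$, the nodes of $T$
comparable with $t$ form a condition $T_t$ with stem $t$. The conditions with a
given stem are closed under finite intersections, so $\bbL(\cI)$ is
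$\sigma$-centered. Let $\dot A$ name the range of the generic branch.

A node $s$ \emph{favors} a statement $\varphi$ if no condition with stem $s$
forces $\neg\varphi$. The following are immediate.
\be
\item[(a)] If $s$ favors $\varphi$, then every condition with stem $s$ has an
extension forcing $\varphi$.
\item[(b)] If some condition with stem $s$ forces $\varphi$, then $s$ favors
$\varphi$.
\item[(c)] If $\{a:s\cat a\text{ favors }\varphi\}\in\cI^+$, then $s$ favors
$\varphi$.
\ee

Fix $\kappa$ as in the theorem. Call a poset \emph{good} if, for each name
$\dot B$ for an infinite subset of $\N$, there is a family $\cR$ of fewer than
$\kappa$ infinite subsets of $\N$ such that every ground model set hitting
$\cR$ is forced to intersect $\dot B$. Of course, $\N$ may be replaced here by
any countably infinite set in the ground model.

Lemmas \ref{good} and \ref{seal} are versions of the preservation and sealing
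lemmas of \cite{BH,HRG}, where $\kappa=\aleph_1$. We prove them in the form we
need.

\begin{lem}[Preservation]\label{good}
The following posets are good:
\be
\item Posets of cardinality less than $\kappa$;
\item $\bbL(\cI)$, for a tame ideal $\cI$;
\item Finite support iterations of good ccc posets.
\ee
\end{lem}
\begin{proof}
Let $\dot B$ be a name for an infinite subset of $\N$.

(1) Use the sets $\{k:q\text{ does not force }k\notin\dot B\}$, where $q$
ranges over the poset.

(2) Let $\dot b_m$ name the least element of $\dot B$ that is at least $m$. Set
$\rho_m(s)=0$ if $s$ favors $\dot b_m=k$ for some $k$. Recursively, for
$\beta>0$, a node $s$ that has not received a smaller rank gets
$\rho_m(s)=\beta$ if $\{a:\rho_m(s\cat a)<\beta\}\in\cI^+$.

Every node receives a rank. Indeed, if $s$ has no rank, then the set of $a$
for which $s\cat a$ has a rank is in $\cI$. Repeating this, we get a condition
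with stem $s$ in which no node extending $s$ has a rank. But by (b), the stem
of an extension deciding $\dot b_m$ has rank $0$.

Suppose that $\rho_m(t)=1$. For each $a$ in the positive set
$\{a:\rho_m(t\cat a)=0\}$, choose $f_{t,m}(a)$ such that $t\cat a$ favors
$\dot b_m=f_{t,m}(a)$. By (c), the fibers of $f_{t,m}$ are in $\cI$, so
tameness provides a countable family $\cR_{t,m}$. Let $\cR$ consist of the
members of all families $\cR_{t,m}$, together with those of the sets
$$R_s=\{k:s\text{ favors }k\in\dot B\}$$
that are infinite.

Let $H$ hit $\cR$, and let $T$ be a condition with stem $s$. We find an
extension of $T$ forcing $H\cap\dot B\neq\emptyset$. If $R_s$ is infinite,
apply (a) to an element of $H\cap R_s$. Otherwise, take $m$ greater than all
elements of $R_s$, so that $\rho_m(s)>0$. A node of $T$ that extends $s$ and
has rank greater than $1$ has an immediate successor in $T$ of smaller,
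nonzero, rank. Hence there is $t\in T$ extending $s$ with $\rho_m(t)=1$. The
positive set $f_{t,m}\inv[H]$ contains some $a\in\suc_T(t)$. By (a), an
extension of $T_{t\cat a}$ forces $\dot b_m\in H$.

(3) We argue by induction on the length $\delta$ of the iteration
$\bbP_\delta$. Suppose that $\delta=\beta+1$. By the ccc and the regularity of
$\kappa$, the family that the last iterand provides for $\dot B$ is enumerated
by fewer than $\kappa$ many $\bbP_\beta$-names for infinite sets. Apply the
induction hypothesis to each of them, and take the union of the resulting
families.

If $\cf(\delta)$ is uncountable, then $\dot B$ is equivalent to a
$\bbP_\beta$-name for some $\beta<\delta$.

Finally, let $\delta=\sup_n\delta_n$ with $\delta_n<\delta$. Let $\dot B_n$ be
a $\bbP_{\delta_n}$-name for the infinite set of all $k$ that are forced into
$\dot B$ by some $q\in\bbP_\delta$ whose restriction to $\delta_n$ is in the
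generic filter. Let $\cR$ be the union of the families obtained for the names
$\dot B_n$, and let $H$ hit $\cR$. Each $p\in\bbP_\delta$ lies in some
$\bbP_{\delta_n}$, and forces there that $H$ intersects $\dot B_n$. Thus, $p$
is compatible with a condition forcing an element of $H$ into $\dot B$.
\end{proof}

\begin{lem}[Sealing]\label{seal}
Let $\dot B$ be an $\bbL(\cI)$-name for an infinite subset of $\dot A$. There
is a countable $\cY\sbst\cI^+$ such that $\dot B\not\sbst U$ is forced for each
ground model set $U$ that satisfies $Y\sm U\in\cI^+$ for all $Y\in\cY$.
\end{lem}
\begin{proof}
Let $Y_t=\{a:t\cat a\text{ favors }a\in\dot B\}$, and let $\cY$ consist of
those sets $Y_t$ that are positive. Fix $U$ as in the statement, and a
condition $T$ with stem $s$.

We claim that $Y_t\in\cI^+$ for some $t\in T$ extending $s$. Assume not. For
each node $u=t\cat a$ with $a\notin Y_t$, fix a condition $T^u$ with stem $u$
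forcing $a\notin\dot B$. Build a tree $T'$ with stem $s$ by recursion: For
$t\in T'$ extending $s$, put $t\cat a$ in $T'$ if $a\in\suc_T(t)\sm Y_t$ and
$t\cat a\in T^u$ for all $u$ with $s\subsetneq u\sbst t$. At each node we
discard finitely many members of $\cI$, so $T'$ is a condition. We have
$T'_u\sbst T^u$ for all $u\in T'$ properly extending $s$. Thus, $T'$ forces
that $\dot B$ is contained in the range of $s$, which is finite. This proves
the claim.

Take $t$ as in the claim, and $a\in\suc_T(t)\cap(Y_t\sm U)$. By (a), an
extension of $T_{t\cat a}$ forces $a\in\dot B\sm U$.
\end{proof}

We now define the model. Put $\lambda=\kappa^+$, and write $H(\lambda)$ as a
continuous increasing union of sets $H_\alpha$, $\alpha<\lambda$, of
cardinality $\kappa$. By $\diamondsuit(\Lambda)$, there are sets
$D_\alpha\sbst H_\alpha$, $\alpha\in\Lambda$, such that each
$D\sbst H(\lambda)$ satisfies $D\cap H_\alpha=D_\alpha$ for stationarily many
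$\alpha\in\Lambda$. Let
$\langle\bbP_\alpha,\dot\bbQ_\alpha:\alpha<\lambda\rangle$ be the following
finite support iteration.
\be
\item Let $\alpha\in\Lambda$. If $D_\alpha$ is a $\bbP_\alpha$-name and its
value is a tame ideal $\cI$ on $\N$, then $\bbQ_\alpha=\bbL(\cI)$. Otherwise,
$\bbQ_\alpha$ is Cohen forcing.
\item Let $\alpha\notin\Lambda$. Then $\bbQ_\alpha$ is the usual
$\sigma$-centered poset, of cardinality less than $\kappa$, that adds a
pseudo-intersection to a centered family of fewer than $\kappa$ subsets of
$\N$. By the usual bookkeeping, each such family in the final model is treated
at some stage.
\ee
Coding the conditions of the iterands by reals and using nice names, we have
$|\bbP_\alpha|\le\kappa$ for $\alpha<\lambda$, and
$\bbP_\lambda\sbst H(\lambda)$. Fix a generic filter, and let $M_\alpha$ be the
extension by $\bbP_\alpha$.

\emph{Until the end of Section \ref{ultra}, we work in $M_\lambda$.} Infinite
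countable groups are taken to have underlying set $\N$.

The following facts are standard. If $\cf(\alpha)$ is uncountable, then each
real of $M_\alpha$ lies in some $M_\beta$ with $\beta<\alpha$. For
$\kappa\le\alpha<\lambda$, the model $M_\alpha$ has exactly $\kappa$ reals. Any
$\kappa$ reals lie in a single $M_\alpha$ with $\alpha<\lambda$, and Cohen
reals are added cofinally often, so $\fd=\fc=\lambda$. The bookkeeping gives
$\fp\ge\kappa$.

The part of the iteration between two stages $\alpha<\gamma\le\lambda$ is, in
$M_\alpha$, equivalent to a finite support iteration of good $\sigma$-centered
posets. By Lemma \ref{good}, it is good. If $\kappa\le\alpha<\gamma<\lambda$,
then it is also $\sigma$-centered in $M_\alpha$, because a finite support
iteration of $\sigma$-centered posets of length less than $\fc^+$ is
$\sigma$-centered (see \cite{Tall}).

\begin{lem}\label{reflect}
\mbox{}
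\be
\item If $\Lambda'\sbst\Lambda$ is stationary and $r_\alpha\in M_\alpha$ is a
real for each $\alpha\in\Lambda'$, then $r_\alpha$ is the same for unboundedly
many $\alpha\in\Lambda'$.
\item For each tame ideal $\cI$ on $\N$, there are stationarily many
$\alpha\in\Lambda$ such that $\cI\cap M_\alpha\in M_\alpha$ and
$\bbQ_\alpha=\bbL(\cI\cap M_\alpha)$.
\ee
\end{lem}
\begin{proof}
(1) By Fodor's Lemma, there is $\beta<\lambda$ such that $r_\alpha\in M_\beta$
for stationarily many $\alpha$. The model $M_\beta$ has at most $\kappa$ reals.

(2) Fix a name $\dot\cI$ for $\cI$. In the ground model, consider the pairs
$(\dot x,p)$ where $\dot x$ is a nice $\bbP_\lambda$-name for a subset of $\N$
and $p\in\bbP_\lambda$. Let $D$ be the set of those pairs for which $p$ forces
$\dot x\in\dot\cI$. For all $\alpha\in\Lambda$ in some club, the pairs lying in
$H_\alpha$ are exactly those with $\dot x$ a $\bbP_\alpha$-name and
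$p\in\bbP_\alpha$, and for each such $\dot x$, some maximal antichain of
conditions deciding $\dot x\in\dot\cI$ is contained in $\bbP_\alpha$. For these
$\alpha$, $D\cap H_\alpha$ is a $\bbP_\alpha$-name with value
$\cI\cap M_\alpha$. It equals $D_\alpha$ on a stationary set, and ccc forcing
preserves stationarity.

In $M_\lambda$, choose a family $\cR$ for each pair $(Y,f)$ as in the
definition of tameness of $\cI$. For all $\alpha\in\Lambda$ in some club,
$M_\alpha$ contains an enumeration of the family chosen for each
$(Y,f)\in M_\alpha$. If such an $\alpha$ is in the above stationary set, then
$\cI\cap M_\alpha$ is tame in $M_\alpha$, and thus
$\bbQ_\alpha=\bbL(\cI\cap M_\alpha)$.
\end{proof}

\begin{defn}
An ideal $\cI$ on a topological group is \emph{wide} if, for each
$\cY\sbst\cI^+$ with $|\cY|<\kappa$, there is a neighborhood $U$ of $e$ such
that $Y\sm U\in\cI^+$ for all $Y\in\cY$.
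\end{defn}

The idea of examining, stem by stem, a neighborhood whose square misses the
generic set is taken from \cite{HRG}. There it is applied to convergent
sequences. Here we record what it says about arbitrary sets.

\begin{prop}\label{capture}
Let $G$ be a countable group with the Pytkeev property, and let $\cI$ be a tame
wide ideal on $G$. There are sets $X_n\sbst G$ and $N_{n,g}\in\cI$, for
$n\in\N$ and $g\in X_n$, with the following property. For each family $\cP$ of
at most $\kappa$ subsets of $G$, there is a neighborhood $W$ of $e$ such that
every $P\in\cP$ with $P\sbst W$ satisfies, for some $n$,
\begin{equation}\label{star}
P\sbst X_n\quad\text{and}\quad\bigcup_{g\in X_n}(gP\sm N_{n,g})\in\cI.
\end{equation}
\end{prop}
\begin{proof}
For each $\beta<\lambda$, list $\cI^+\cap M_\beta$ in a sequence of length
$\kappa$, and use wideness to choose a neighborhood for each proper initial
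segment. These neighborhoods lie in some $M_{\beta'}$ with $\beta'<\lambda$.
Consider the stationarily many $\alpha$ as in Lemma \ref{reflect}(2) that are
closed under the map $\beta\mapsto\beta'$, and for which the group operation is
in $M_\alpha$. Fix such an $\alpha$. Since $\cf(\alpha)=\kappa$, for any family
of fewer than $\kappa$ positive sets from $M_\alpha$, wideness is witnessed by
a neighborhood in $M_\alpha$. Let $A\sbst G$ be the range of the branch added
by $\bbQ_\alpha=\bbL(\cI\cap M_\alpha)$.

\subsubsection*{Step 1} We show that $e\notin\cl{A\sm\{e\}}$.

Otherwise, there is a $\pi$-network $\{B_i:i\in\N\}$ at $e$ consisting of
subsets of $A$. The iteration after stage $\alpha+1$ is good. Hence there are
fewer than $\kappa$ infinite subsets $R$ of $A$, all in $M_{\alpha+1}$, such
that each set in $M_{\alpha+1}$ that intersects all of them intersects every
$B_i$. Apply Lemma \ref{seal}, in $M_\alpha$, to a name for each of these sets
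$R$. Altogether, this yields fewer than $\kappa$ positive sets $Y\in M_\alpha$.
Take a neighborhood $U\in M_\alpha$ of $e$ for which all the sets $Y\sm U$ are
positive. Then $A\sm U$ intersects each $R$, and therefore each $B_i$. So $U$
contains no $B_i$, a contradiction.

\subsubsection*{Step 2} We find sets that work for all $P\in M_\alpha$.

By Step 1, there is a neighborhood $W=W_\alpha$ of $e$ with
$WW\cap A\sbst\{e\}$. It belongs to some $M_\gamma$ with
$\alpha<\gamma<\lambda$. Work in $M_\alpha$. The set $W$ has a name $\dot W$ in
a poset $\bbQ_\alpha*\dot\bbQ$, where $\dot\bbQ$ is forced to be a union of
centered sets $\dot C_m$, $m\in\N$. For $s\in G^{<\omega}$ and $m\in\N$, let
$C_{s,m}$ be the set of conditions $(T,\dot q)$ such that $T$ has stem $s$ and
forces $\dot q\in\dot C_m$. The union of these sets is dense. Define
$$X_{s,m}=\{g\in G:\text{some condition in $C_{s,m}$ forces }g\in\dot W\}.$$
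For each $g\in X_{s,m}$, choose a witness $(T^g,\dot q^g)\in C_{s,m}$, and put
$$N_{s,m,g}=\{e\}\cup(G\sm\suc_{T^g}(s))\in\cI.$$

Suppose that $P\in M_\alpha$ and $P\sbst W$. Some condition $(T,\dot q)$, in
some $C_{s,m}$, forces both $P\sbst\dot W$ and
$\dot W\dot W\cap\dot A\sbst\{e\}$. In particular, $P\sbst X_{s,m}$. Let
$g\in X_{s,m}$ and $h\in P$ be such that $a=gh\notin N_{s,m,g}$. Assume that
$a\in\suc_T(s)$. Then $(T\cap T^g)_{s\cat a}$ is a condition, and it forces
that $a\in\dot A$ and that $\dot q,\dot q^g$ are compatible. We obtain a common
extension of $(T,\dot q)$ and $(T^g,\dot q^g)$ forcing
$a\in\dot W\dot W\cap\dot A$. This is impossible, as $a\neq e$. Consequently,
$$\bigcup_{g\in X_{s,m}}(gP\sm N_{s,m,g})\sbst G\sm\suc_T(s)\in\cI.$$

\subsubsection*{Step 3} We remove the dependence on $\alpha$.

Enumerate the pairs $(s,m)$ by $\N$. The sets found in Step 2 are then coded by
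one real of $M_\alpha$. By Lemma \ref{reflect}(1), the same sets occur for
unboundedly many $\alpha$. Given $\cP$, choose such an $\alpha$ with
$\cP\sbst M_\alpha$, and take $W=W_\alpha$.
\end{proof}

The second property of the model does not involve the Pytkeev property.

\begin{prop}[Approximation]\label{approx}
Let $G$ be a countable group with $\chi(G)=\lambda$. There is a countable
family $\cW$ of subsets of $G$ such that, for each family $\cY$ of at most
$\kappa$ subsets of $G$, some symmetric neighborhood $W$ of $e$ satisfies:
\be
\item No neighborhood of $e$ that belongs to $\cY$ is contained in $W^3$;
\item If $Y\in\cY$, $Y\sbst W$, and $g\notin W^2$, then there is $X\in\cW$ with
$Y\sbst X$ and $g\notin XX\inv$.
\ee
\end{prop}
\begin{proof}
Let $\alpha\in\Lambda$ be such that the group operation is in $M_\alpha$. At
most $\kappa$ neighborhoods of $e$ belong to $M_\alpha$, so there is a
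symmetric neighborhood $W=W_\alpha$ of $e$ such that $W^3$ contains none of
them. In $M_\alpha$, the set $W$ has a name $\dot W$ in a poset that is a union
of centered sets $C_n$, $n\in\N$. Let
$$X^\alpha_n=\{x\in G:\text{some condition in $C_n$ forces }x\in\dot W\}.$$

Suppose that $Y\in M_\alpha$, $Y\sbst W$, and $g\notin W^2=WW\inv$. Some
condition $q$, in some $C_n$, forces $Y\sbst\dot W$ and
$g\notin\dot W\dot W\inv$. Then $Y\sbst X^\alpha_n$. For $x,y\in X^\alpha_n$,
the centeredness of $C_n$ gives an extension of $q$ forcing $x,y\in\dot W$, and
so $xy\inv\neq g$. Thus, $g\notin X^\alpha_n(X^\alpha_n)\inv$.

By Lemma \ref{reflect}(1), the sequence $\langle X^\alpha_n:n\in\N\rangle$ is
the same for unboundedly many $\alpha$. Let $\cW$ be its range. Given $\cY$,
choose such an $\alpha$ with $\cY\sbst M_\alpha$, and take $W=W_\alpha$.
\end{proof}

\section{The first character where the Pytkeev property fails}\label{charp}

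For groups of character $\kappa$, we can use the ideal of nowhere dense sets,
as in \cite{HRG}.

\begin{prop}\label{kappa}
No countable group of character $\kappa$ has the Pytkeev property.
\end{prop}
\begin{proof}
Assume that $G$ is such a group. It is not discrete, so its nowhere dense
subsets form an ideal $\cI$.

\smallskip
\noindent\emph{$\cI$ is tame.}
Let $Y\in\cI^+$, let $f:Y\to\N$ have nowhere dense fibers, and let $V$ be the
interior of $\cl Y$. Each $x\in V$ is in the closure of each of the sets
$\{y\in Y\sm\{x\}:f(y)\ge n\}$. Since $\kappa<\fd$, Lemma \ref{small}(2) gives
finite subsets of these sets whose union $F_x$ has $x$ in its closure. The
function $f$ is finite-to-one on $F_x$. Let $\cP_x$ be a countable
$\pi$-network at $x$ consisting of subsets of $F_x$, and let
$\cR=\{f[P]:x\in V,\ P\in\cP_x\}$. The members of $\cR$ are infinite. If $H$
hits $\cR$, then $f\inv[H]$ hits each $\cP_x$, and so its closure contains $V$.

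\smallskip
\noindent\emph{$\cI$ is wide.}
Let $\cY\sbst\cI^+$ have cardinality less than $\kappa$. For $Y\in\cY$, let
$V_Y$ be the interior of $\cl Y$. The neighborhoods $V_YV_Y\inv$ do not form a
base at $e$, so there is a closed neighborhood $U$ of $e$ such that $UU\inv$
contains none of them. Then $V_Y\sm U$ is a nonempty open set contained in
$\cl{Y\sm U}$.

\smallskip
Apply Proposition \ref{capture}, with $\cP$ a neighborhood base at $e$ of
cardinality $\kappa$. Some $P\in\cP$ is contained in $W$, and hence satisfies
\eqref{star} for some $n$. As $e\in P\sbst X_n$, the set $P\sm N_{n,e}$ is
nowhere dense. Then so is $P$, a contradiction.
\end{proof}

\begin{cor}\label{p}
$\fp=\kappa$.
\end{cor}
\begin{proof}
As $\kappa\le\fc$, the group $\{0,1\}^\kappa$ has a countable dense subgroup.
This subgroup has character $\kappa$, so it is not Fr\'echet by Proposition
\ref{kappa}. By Lemma \ref{small}(1), $\fp\le\kappa$.
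\end{proof}

\section{From convergent sequences to recurrent ultrafilters}\label{ultra}

Let $G$ be a countable group with the Pytkeev property and $\chi(G)=\lambda$.
The nowhere dense ideal is no longer suitable, for two reasons. Our proof of
its tameness used countable fan tightness. Moreover, the members $P$ of a
$\pi$-network may be closed and discrete, and then the union in \eqref{star}
may be nowhere dense even if $X_n=G$. We construct another ideal.

For an ultrafilter $p$ on $G$ and a set $X\sbst G$, put
$$X_p=\{g\in G:g\inv X\in p\}.$$
The map $X\mapsto X_p$ preserves the Boolean operations, and $(gX)_p=gX_p$. The
usual product of ultrafilters is $pq=\{X:X_q\in p\}$, and so
\begin{equation}\label{prod}
X_{pq}=(X_q)_p.
\end{equation}
With this product, $\beta G$ is a compact semigroup in which the maps
$p\mapsto pq$ are continuous. By the Ellis--Numakura Lemma, each nonempty
closed subsemigroup of $\beta G$ contains an idempotent \cite{HiSt}.

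\begin{defn}
An ultrafilter $p$ on $G$ is \emph{recurrent} if, for each $X\sbst G$, the set
$X_p$ is either empty or somewhere dense. Let
$$\cJ=\{X\sbst G:X_p=\emptyset\text{ for all recurrent }p\}.$$
\end{defn}

Recurrent ultrafilters are nonprincipal: If $\{h\}\in p$, then
$\{h\}_p=\{e\}$, which is nowhere dense.

\begin{lem}\label{J}
\mbox{}
\be
\item $\cJ$ is an ideal, it is invariant under left translations, and its
members have empty interior.
\item Let $X\notin\cJ$, and let $P\sbst G$ be infinite. If $gP\sm Z$ is finite
for each $g\in X$, then $Z\notin\cJ$.
\ee
\end{lem}
\begin{proof}
(1) The family $\cJ$ contains the finite sets, and is closed under subsets,
finite unions, and left translations. It remains to show that it contains no
nonempty open set.

Let $\Sigma$ be the set of ultrafilters that contain all neighborhoods of $e$
and no nowhere dense set. It is nonempty and closed in $\beta G$. Let
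$p,q\in\Sigma$. Each open set $U$ satisfies $U\sbst U_q$, and each nowhere
dense set $N$ satisfies $N_q=\emptyset$. It follows that $pq\in\Sigma$. Hence
there is $p\in\Sigma$ with $pp=p$.

This $p$ is recurrent. Indeed, if $g\in X_p$, then $g\inv X\in p=pp$, that is,
$g\inv X_p=(g\inv X)_p\in p$. So $g\inv X_p$, and with it $X_p$, is somewhere
dense. Since $U\sbst U_p$ for all open sets $U$, we are done.

(2) Take a recurrent $p$ with $X_p\neq\emptyset$, and a nonprincipal
ultrafilter $q$ with $P\in q$. The hypothesis gives $X\sbst Z_q$. By
\eqref{prod}, $pq$ is recurrent, and $Z_{pq}\spst X_p\neq\emptyset$.
\end{proof}

Item (2) is what we need in order to use \eqref{star}, but $\cJ$ need not be
tame. We shrink it to a tame ideal by testing sets against a countable algebra
only. Proposition \ref{approx} tells us which algebra makes the result wide.

Fix $\cW$ as in that proposition, and let $\cB$ be the countable algebra of
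subsets of $G$ generated by $\cW$. A pair $(p,E)$ is \emph{admissible} if $p$
is recurrent, $E\sbst G$, and $E_p\neq\emptyset$. For such a pair, let
$$\cB(p,E)=\{X\in\cB:(E\cap X)_p\neq\emptyset\}.$$
A set $Y\sbst G$ is \emph{$(p,E)$-dense} if $Y\cap X$ is infinite for every
$X\in\cB(p,E)$. Define
$$\cI=\{Y\sbst G:Y\text{ is not $(p,E)$-dense for any admissible pair }(p,E)\}.$$

\begin{lem}\label{tame}
$\cI$ is a tame ideal, and $\cI\sbst\cJ$.
\end{lem}
\begin{proof}
If $E\notin\cJ$, then some pair $(p,E)$ is admissible. As $p$ is nonprincipal,
$E\cap X$ is infinite for each $X\in\cB(p,E)$. So $E$ is $(p,E)$-dense, and
$E\notin\cI$. This shows that $\cI\sbst\cJ$, and in particular $G\notin\cI$.
Clearly $\cI$ is closed under subsets. It contains the finite sets, because
$G\in\cB(p,E)$ for each admissible pair.

Let $Y$ be $(p,E)$-dense, and let $X\in\cB(p,E)$. The pair $(p,E\cap X)$ is
admissible, and $X\cap X'\in\cB(p,E)$ for each $X'\in\cB(p,E\cap X)$.
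Therefore,
\begin{equation}\label{restr}
Y\cap X\text{ is $(p,E\cap X)$-dense.}
\end{equation}

Suppose that $Y=Y_1\cup Y_2$ and $Y_1\in\cI$. There is $X\in\cB(p,E)$ such that
$Y_1\cap X$ is finite. By \eqref{restr}, $Y_2$ is $(p,E\cap X)$-dense. Thus,
$\cI$ is closed under finite unions.

Suppose that $f:Y\to\N$ has all fibers in $\cI$. By \eqref{restr}, $f[Y\cap X]$
is infinite for each $X\in\cB(p,E)$. Let $\cR$ be the countable family of all
cofinite subsets of these sets. If $H$ hits $\cR$, then $f\inv[H]$ is
$(p,E)$-dense.
\end{proof}

\begin{lem}\label{wide}
$\cI$ is wide.
\end{lem}
\begin{proof}
Let fewer than $\kappa$ positive sets be given. For each of them, $Y$, fix an
admissible pair $(p,E)$ such that $Y$ is $(p,E)$-dense. For $X\in\cB(p,E)$, let
$V_{Y,X}$ be the interior of the closure of $(E\cap X)_p$. It is nonempty,
since $p$ is recurrent. Let $\cY$ consist of all neighborhoods
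$V_{Y,X}V_{Y,X}\inv$ and all cofinite subsets of the sets $Y\cap X$ so
obtained. Let $W$ be given for $\cY$ by Proposition \ref{approx}. We show that
$Y\sm W\in\cI^+$ for each of the given sets $Y$.

Assume otherwise, and let $(p,E)$ be the pair fixed for $Y$. There is
$X\in\cB(p,E)$ such that $(Y\sm W)\cap X$ is finite. Then $Y\cap X\cap W\in\cY$.
Put $D=(E\cap X)_p$. We claim that
$$DD\inv\sbst W^2.$$

Let $g\notin W^2$. By Proposition \ref{approx}(2), there is $Z\in\cW$ such that
$Y\cap X\cap W\sbst Z$ and $g\notin ZZ\inv$. The set $X\sm Z$ belongs to $\cB$
and has finite intersection with $Y$. As $Y$ is $(p,E)$-dense, it follows that
$(E\cap(X\sm Z))_p=\emptyset$, and so $D\sbst Z_p$. Given $d_1,d_2\in D$, both
$d_1\inv Z$ and $d_2\inv Z$ are in $p$, and thus they have a common element
$h$. Then
$$d_1d_2\inv=(d_1h)(d_2h)\inv\in ZZ\inv.$$
Hence $g\notin DD\inv$, and the claim is proved.

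It follows that
$V_{Y,X}V_{Y,X}\inv\sbst\cl{DD\inv}\sbst\cl{W^2}\sbst W^3$, contrary to
Proposition \ref{approx}(1).
\end{proof}

\begin{prop}\label{lambda}
$G$ has a thin filtration.
\end{prop}
\begin{proof}
By Lemmas \ref{tame} and \ref{wide}, Proposition \ref{capture} applies to
$\cI$. Let $X_n$ and $N_{n,g}$ be the sets it provides. Let $\cS$ consist of
all left translates of the following sets: the singleton $\{e\}$, the sets
$N_{n,g}$, and those sets $X_n$ that belong to $\cJ$. By Lemmas \ref{J}(1) and
\ref{tame}, $\cS$ is a countable subfamily of $\cJ$. Enumerate it, and let
$S_k$ be the union of its first $k+1$ members. These sets increase to $G$, and
satisfy (1) and (2) of Definition \ref{filt}.

To verify (3), assume that $A$ has finite intersection with each member of
$\cS$, and that $x\in\cl A\sm A$. As $\cS$ is invariant under left
translations, we may replace $A$ by $x\inv A$ and assume that $x=e$. Let $\cP$
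be a countable $\pi$-network at $e$ consisting of subsets of $A$. The
neighborhood given for $\cP$ by Proposition \ref{capture} contains some
$P\in\cP$. So there is $n$ such that $P\sbst X_n$ and
$$Z=\bigcup_{g\in X_n}(gP\sm N_{n,g})\in\cI.$$
Since $X_n$ contains an infinite subset of $A$, it is not in $\cS$, and
therefore $X_n\notin\cJ$. For each $g\in X_n$ the set $P\cap g\inv N_{n,g}$ is
finite, and hence so is $gP\sm Z$. By Lemma \ref{J}(2), $Z\notin\cJ$. This
contradicts the inclusion $\cI\sbst\cJ$.
\end{proof}

The character of a countable group is at most $\fc=\kappa^+$. Theorem
\ref{main} therefore follows from Proposition \ref{kappa}, Corollary \ref{p},
and Proposition \ref{lambda}.

\begin{rem}
We do not know whether the sets $S_k$ in Theorem \ref{main} can always be taken
to be nowhere dense, as they are in the $k_\omega$ case.
\end{rem}

\section{From countable groups to metrization}

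A space is \emph{selectively separable} if, for each sequence of dense sets
$D_k$, there are finite sets $F_k\sbst D_k$ whose union is dense. The next
lemma holds in ZFC.

\begin{lem}\label{nofilt}
A group with a thin filtration does not have countable fan tightness, is not
selectively separable, and is not locally precompact.
\end{lem}
\begin{proof}
Omitting finitely many terms of the filtration, we may assume that $e\in S_0$.
The sets $G\sm S_k$ are dense. If $F_k\sbst G\sm S_k$ are finite, then
$\bigcup_kF_k$ has finite intersection with each $S_k$. It is thus a closed set
that omits $e$. This proves the first two assertions.

Assume that a neighborhood $V$ of $e$ witnesses local precompactness. A finite
union of left translates of $S_n$ is contained in some $S_l$, and so has empty
interior. We can therefore choose, recursively,
$$b_n\in V\sm\bigcup_{m<n}b_mS_n.$$
Let $A=\{b_m\inv b_n:m<n\}$. As $b_m\inv b_n\notin S_n$ for $m<n$, the set $A$
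omits $e$ and has finite intersection with each $S_k$. So $e\notin\cl A$.
However, for each neighborhood $U$ of $e$, two of the points $b_n$ lie in the
same left translate of $U$, and thus $A$ intersects $U\inv U$. This is a
contradiction.
\end{proof}

There is no restriction on the cardinality or density of the group in the
following theorem.

\begin{thm}\label{all}
In the model of Theorem \ref{main}, the following are equivalent for every
topological group $G$ that has countable fan tightness or is locally
precompact:
\be
\item $G$ has the Pytkeev property.
\item $G$ has countable tightness, and all its separable subgroups have
character less than $\fp$.
\item $G$ is Fr\'echet.
\ee
\end{thm}
\begin{proof}
$(1\Impl 2)$ A separable subgroup of $G$ has a countable dense subgroup $H$,
and by regularity the two have the same character. The group $H$ inherits the
hypotheses on $G$, so it has no thin filtration by Lemma \ref{nofilt}. By
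Theorem \ref{main}, $\chi(H)<\fp$.

$(2\Impl 3)$ If $x\in\cl A$, take a countable $B\sbst A$ with $x\in\cl B$, and
apply Lemma \ref{small}(1) to the subgroup generated by $B\cup\{x\}$.

$(3\Impl 1)$ The tails of a one-to-one convergent sequence form a
$\pi$-network at its limit.
\end{proof}

In particular, in this model every locally precompact group that is
homeomorphic to a subspace of a sequential space is Fr\'echet. For countable
precompact groups that are themselves sequential, this conclusion was obtained
by Shibakov in the Cohen model \cite{Shi}.

\begin{cor}\label{metr}
It is consistent with ZFC that the following are equivalent for every separable
topological group $G$:
\be
\item $G$ is metrizable.
\item $G$ has the Pytkeev property and countable fan tightness.
\item $G$ has the Pytkeev property and is selectively separable.
\ee
In the same model, every separable locally precompact group with the Pytkeev
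property is metrizable.
\end{cor}
\begin{proof}
Use Theorem \ref{main} with $\kappa=\aleph_1$. Separable metrizable spaces
satisfy (2) and (3). Conversely, assume that $G$ satisfies (2) or (3), or is
locally precompact and has the Pytkeev property. A countable dense subgroup $H$
of $G$ inherits this hypothesis. By Lemma \ref{nofilt} and Theorem \ref{main},
$\chi(G)=\chi(H)\le\aleph_0$. By the Birkhoff--Kakutani Theorem, $G$ is
metrizable.
\end{proof}

These metrization statements are independent of ZFC: If $\fp>\aleph_1$, then by
Lemma \ref{small}, a countable dense subgroup of $\{0,1\}^{\aleph_1}$ refutes
all of them. That group is Fr\'echet. The next example shows that Corollary
\ref{metr} also excludes groups in which convergent sequences give no
information at all. It adapts the diagonalization of \cite[Section 2]{BSZ}.

\begin{prop}\label{CH}
Assume the Continuum Hypothesis. There is a nondiscrete countable group with
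the Pytkeev property and countable fan tightness, in which every convergent
sequence is eventually constant.
\end{prop}
\begin{proof}
Let $G$ be the group of finite subsets of $\N$ under symmetric difference. For
an ideal $\cI$ on $\N$, the subgroups $\{s\in G:s\cap a=\emptyset\}$, $a\in\cI$,
form a base at $\emptyset$ for a nondiscrete group topology $\tau(\cI)$.
Partition $\N$ into infinite sets $K_j$, $j\in\N$. For $\alpha<\omega_1$, let
$c_\alpha$ run through the infinite subsets of $\N$, and let
$\langle A^\alpha_n:n\in\N\rangle$ run through the sequences of subsets of
$G\sm\{\emptyset\}$, with $A^0_n=G\sm\{\emptyset\}$ for all $n$.

We choose infinite sets $a_\alpha\sbst c_\alpha$ by recursion. At step
$\alpha$, let $\cI_\alpha$ be generated by the finite sets and the sets
$a_\beta$, $\beta<\alpha$. Call $\alpha$ \emph{active} if each member of
$\cI_\alpha$ is disjoint from some member of each $A^\alpha_n$. In this case,
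as $\cI_\alpha$ is countably generated, we can choose pairwise disjoint sets
$s^\alpha_n\in A^\alpha_n$ such that each member of $\cI_\alpha$ intersects
only finitely many of them. Put $b^\alpha_j=\bigcup_{n\in K_j}s^\alpha_n$.

Whether or not $\alpha$ is active, choose $a_\alpha$ so that for each active
$\beta\le\alpha$, the set $a_\alpha\cap b^\beta_j$ is infinite for at most one
$j$. For a single $\beta$, every infinite set has an infinite subset with this
property. So we may shrink $c_\alpha$ countably many times and take a
pseudo-intersection.

Let $\cI=\bigcup_\alpha\cI_\alpha$. For each active $\alpha$ and each $a\in\cI$,
the set $a\cap b^\alpha_j$ is finite for all but finitely many $j$. Since $0$
is active, $\cI$ is a proper ideal. Equip $G$ with $\tau(\cI)$.

If $\emptyset\in\cl{A^\alpha_n}$ for all $n$, then $\alpha$ is active, and the
cofinite subsets of the sets $\{s^\alpha_n:n\in K_j\}$, $j\in\N$, form a
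$\pi$-network at $\emptyset$. This gives countable fan tightness and, when
applied to constant sequences $\langle A^\alpha_n:n\in\N\rangle$, the Pytkeev
property. Finally, if $C\sbst G$ is infinite, then $\bigcup C=c_\alpha$ for
some $\alpha$. Infinitely many members of $C$ intersect $a_\alpha$, so $C$ does
not converge to $\emptyset$.
\end{proof}

\section{An application to spaces of continuous functions}

By \cite{ST}, the inequality $|X|<\fp$ is sufficient for the Pytkeev property
of $C_p(X)$ when $X\sbst\bbR$, and it is also necessary in Laver's model, where
$\fp=\aleph_1$. It can be necessary for any regular uncountable value of $\fp$.

\begin{cor}
In the model of Theorem \ref{main}, the following are equivalent for
$X\sbst\bbR$:
\be
\item $C_p(X)$ has the Pytkeev property.
\item $|X|<\fp$.
\ee
\end{cor}
\begin{proof}
$(2\Impl 1)$ is the result of \cite{ST} just mentioned.

$(1\Impl 2)$ We may assume that $X$ is infinite. By \cite{Sakai03}, (1) implies
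that $X$ is zero-dimensional. Thus, the continuous $\{0,1\}$-valued functions
on $X$, with addition modulo $2$, form a dense subgroup $G$ of the compact
group $\{0,1\}^X$. So $G$ is precompact, and $\chi(G)=|X|$. As a subspace of
$C_p(X)$, it has the Pytkeev property and a countable network. In particular,
it is separable. By Theorem \ref{all}, $|X|<\fp$.
\end{proof}

\end{document}
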